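\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\title{Every one-dependent four-coloring is a finitary factor with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\df}[1]{\textbf{\boldmath #1}}


\begin{document}
\begin{abstract}
We prove that every stationary $1$-dependent $4$-coloring of the integers,
and every stationary $2$-dependent $3$-coloring, is a finitary factor of an
i.i.d.\ process whose coding radius has exponential tails, with absolute
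constants. Exponential decay is optimal: we construct a coloring of each kind
for which no finitary factor does better. Moreover, for every such coloring
other than the two of Holroyd and Liggett, our bound is optimal up to a
logarithmic factor in the exponent.
\end{abstract}

\maketitle

\section{Introduction}

A \df{$q$-coloring} is a random sequence $X=(X_i)_{i\in\Z}$ of elements of
$[q]:=\{1,\ldots,q\}$ in which neighboring terms a.s.\ differ. It is
\df{stationary} if its law is shift-invariant, and \df{$k$-dependent} if its
restrictions to any two sets at distance greater than $k$ are independent.
Schramm showed that there is no stationary $1$-dependent $3$-coloring
\cite[Theorem 4]{hsw}. Holroyd and Liggett \cite{hl} found stationary
$k$-dependent $q$-colorings in the two minimal remaining cases,
\begin{equation}\label{cases}
(k,q)=(1,4)\qquad\text{and}\qquad(k,q)=(2,3).
\end{equation}
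Following \cite{hhl}, we call any stationary $k$-dependent $q$-coloring with
these parameters \df{critical}. In the two \df{Holroyd--Liggett colorings}, a
properly colored word $w$ of length $n\geq1$ has probability
\begin{equation}\label{hlrec}
P(w)=\frac1{n(q-2)+2}\sum_{i=1}^nP(w_1\cdots w_{i-1}w_{i+1}\cdots w_n).
\end{equation}

Suppose that $X$ has the law of $F(Y)$, where $Y=(Y_i)_{i\in\Z}$ is i.i.d.\
and $F$ is a measurable map commuting with the shift. The \df{coding radius}
$T$ is the least integer $t$ such that $F(y)_0=F(Y)_0$ for every $y$ that
agrees with $Y$ on $[-t,t]$. If $T$ is a.s.\ finite, we have expressed $X$ as
a \df{finitary factor} of an i.i.d.\ process.

Holroyd \cite{h} expressed the Holroyd--Liggett $4$-coloring in this way, with
$\P(T>t)\leq Ct^{-\alpha}$ for a small $\alpha>0$. Our main result identifies
the best form of tail bound that holds for all critical colorings.

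\begin{thm}\label{main}
There are absolute constants $c,C>0$ such that the following hold for both
pairs $(k,q)$ in \eqref{cases}.
\begin{enumerate}
\item[(i)] Every stationary $k$-dependent $q$-coloring of $\Z$ is a finitary
factor of an i.i.d.\ process with
$$\P(T>t)\leq Ce^{-ct},\qquad t\geq0.$$
\item[(ii)] There is a stationary $k$-dependent $q$-coloring of $\Z$ such that
every expression of it as a finitary factor of an i.i.d.\ process has
$$\P(T>t)>e^{-Ct}\qquad\text{for infinitely many integers }t.$$
\end{enumerate}
\end{thm}

A slightly weaker lower bound applies to every critical coloring, with two
exceptions.

\begin{thm}\label{rigid}
There is an absolute constant $C$ with the following property. If a critical
coloring differs in law from the Holroyd--Liggett colorings, then every
expression of it as a finitary factor of an i.i.d.\ process has
$$\P(T>t)>e^{-Ct\log t}\qquad\text{for infinitely many integers }t.$$
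\end{thm}

The closest earlier results are these. Spinka \cite{spinka} proved that every
stationary finitely dependent process on $\Z$ with countably many values is a
finitary factor of an i.i.d.\ process, with $\P(T>t)\leq8/t$ in the
$1$-dependent case. Holroyd, Hutchcroft and Levy \cite{hhl} obtained
exponential tails for particular colorings with the non-critical parameters
$(k,q)=(1,5),(2,4),(3,3)$. Both \cite{h} and \cite{hhl} conjecture that no
critical coloring admits a coding radius of finite mean. By Theorem~\ref{main},
all of them do. In the other direction, Holroyd, Schramm and Wilson \cite{hsw}
bounded $\P(T>t)$ below by the reciprocal of a tower function for every
coloring. They also showed that this rate is attained when finite dependence
is not required.

\subsection*{Consequences and remaining questions}

Theorem~\ref{main}(i) shows that a $k$-dependent $q$-coloring with
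exponential coding tails exists whenever a stationary one exists, that is,
whenever $k\geq1$, $q\geq3$ and $(k,q)\neq(1,3)$. The colorings that we use
for part (ii) differ from the Holroyd--Liggett colorings, so the uniqueness of
critical colorings conjectured in \cite{hl,hhl} does not hold. A weaker form
of uniqueness does hold, and underlies Theorem~\ref{rigid}: the
Holroyd--Liggett colorings are characterized by the rarity of long alternating
words $1212\cdots$ (Proposition~\ref{unique}).

We do not determine the optimal tail for each individual coloring. In
particular, we prove no new lower bound for the Holroyd--Liggett colorings,
and we do not know whether the logarithm in Theorem~\ref{rigid} is needed.

\subsection*{Outline of proof}

We have no formula for a general critical coloring, so the upper bound must
come from the constraints alone. The useful fact is that a gap of length $k$
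can often be filled in only two ways. We deduce that the linear operator
attached to a long word is typically exponentially close to having rank one.
The coloring therefore forgets its past, unless that past makes the word very
unlikely. A suitable sampling order excludes this possibility for all pasts
simultaneously, and yields the factor.

For the lower bounds we study generating functions of alternating words. A
rapidly decaying coding radius gives them a meromorphic continuation, with
poles of finite rank. The coloring constraints rule out such poles, so
alternating words must be very rare. A Liouville-type argument then gives
Theorem~\ref{rigid}. For Theorem~\ref{main}(ii) we construct colorings in
which alternating words are only exponentially rare.

\section{The construction}

Fix a critical coloring $X$, and put $\kappa:=q^k$. For a word $w$ of length
$|w|=n$, write $P(w):=\P(X_1\cdots X_n=w)$. For a stationary process,
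$k$-dependence is equivalent to
\begin{equation}\label{dep}
\sum_{v\in[q]^k}P(xvy)=P(x)P(y)\qquad\text{for all words }x,y.
\end{equation}
For each word $y$, define $h_y(x):=P(xy)/P(x)$ on the set of words $x$ with
$P(x)>0$, including the empty word $\emptyset$. Let $\cB$ be the linear span of
the functions $h_y$, with the supremum norm. The following estimate is proved
in Section~\ref{sec-memory}.

\begin{prop}\label{memory}
There are numbers $\theta(w)\geq0$ such that, whenever $h\in\cB$ takes values
in $[0,1]$ and $P(xw)>0$,
$$|h(xw)-h(w)|\leq\theta(w)^2\,\frac{P(x)P(w)}{P(xw)}.$$
They satisfy $\E\,\theta(X_1\cdots X_n)\leq C_1e^{-c_1n}$ for absolute
constants $c_1,C_1>0$.
\end{prop}

As in \cite{spinka}, we sample separated blocks independently and then fill
the gaps. We fill them from left to right, looking for regeneration times in
the spirit of Comets, Fern\'andez and Ferrari \cite{cff}.

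Let $Y_i$ consist of three independent parts: a fair bit, a uniform random
variable, and an i.i.d.\ sequence of \df{proposals} $(v,u)$, each uniform on
$[q]^k\times[0,1]$. Sites with bit $1$ are \df{marked}. A \df{cell} consists
of a marked site and the unmarked sites immediately following it. Its
\df{head} is its first $k$ sites (or all of them, if there are fewer), and its
\df{body} is the rest.

A cell extends any word $x$ with $P(x)>0$ to a word $xvw$ by the following
\df{step}, which uses the variables at its marked site. First use the uniform
variable to color the body with a word $w$ of law $P$, without reference to
$x$. By \eqref{dep},
$$p(v):=\frac{P(xvw)}{P(x)P(w)}$$
is a probability distribution on colorings $v$ of the head. Accept the first
proposal $(v,u)$ with $u<p(v)$, truncating $v$ if the head is short. The
accepted $v$ has law $p$, so $vw$ has the correct conditional law given $x$.

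Fix an integer $n_0$ and numbers $\eps_j>0$ with $\sum_{j\geq1}\eps_j\leq1/2$,
to be chosen later. At each cell we start a \df{trial}, as follows. Number the
cells $1,2,\ldots$ from there. Let $W_1$ be the word on the body of cell $1$,
and obtain $W_{j+1}$ from $W_j$ by the step in cell $j+1$.
\begin{itemize}
\item Stage $1$ is \df{passed} if cell $1$ has length at least $n_0+k$, and its
first $\kappa$ proposals list all of $[q]^k$, each with
$1/(2\kappa)<u<1/\kappa$.
\item Stage $j+1$ is passed if $4\kappa\,\theta(W_j)^2\leq\eps_j^2$, the step
from $W_j$ to $W_{j+1}$ terminates, and every proposal examined in it has
$|u-p(v)|>\eps_j$.
\end{itemize}

\begin{lemma}\label{coalesce}
Suppose stages $1,\ldots,j$ are passed, and let $P(x)>0$. The steps in cells
$1,\ldots,j$ extend $x$ to $x'W_j$, where $x'$ is $x$ followed by a coloring of
the head of cell~$1$.
\end{lemma}

\begin{proof}
We prove this by induction, together with the bound
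$$\Lambda_j:=\frac{P(x'W_j)}{P(x')P(W_j)}
\geq\frac1{2\kappa}\prod_{i<j}(1-\eps_i)\geq\frac1{4\kappa}.$$
In cell $1$, some word has $p$-probability at least $1/\kappa$, so one of the
first $\kappa$ proposals is accepted. Its word $v$ has $p(v)>1/(2\kappa)$, and
$\Lambda_1=p(v)P(x)/P(x')\geq p(v)$.

In cell $j+1$, let $w$ be the word on the body, and let $p$ and $p'$ be the
laws of the head when we start from $W_j$ and from $x'W_j$.
Proposition~\ref{memory} with $h=h_{vw}/P(w)$ gives
$|p'(v)-p(v)|\leq\eps_j^2$ for all $v$. So the two steps accept the same
proposal. Its word has $p(v)>\eps_j$, whence
$\Lambda_{j+1}=\Lambda_j\,p'(v)/p(v)\geq(1-\eps_j)\Lambda_j$.
\end{proof}

If a trial passes stages $1,\ldots,j$, we say that it \df{settles} its cells
$2,\ldots,j$, and we give them the colors that they have in $W_j$. Two trials
that settle the same cell give it the same colors: apply
Lemma~\ref{coalesce} to the later trial, with $x$ the word built so far by the
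earlier one. Give color $1$ to any site that is not in a settled cell. This
defines a map $F$ commuting with the shift.

\begin{prop}\label{finitary}
For suitable $n_0$ and $(\eps_j)$, the process $F(Y)$ has the law of $X$, and
$\P(T>t)\leq Ce^{-ct}$ for absolute constants $c,C>0$.
\end{prop}

\section{Coding radius bound}

\begin{proof}[Proof of Proposition~\ref{finitary}]
Take $\eps_j=\eps e^{-c_1j/2}$. Condition on the cell lengths and on passing
stage $1$. Then $W_j$ has law $P$ and length at least $n_0+j-1$. A step
examines at most $\kappa$ proposals on average, and each proposal has
$|u-p(v)|\leq\eps_j$ with probability at most $2\eps_j$. By Markov's
inequality, stage $j+1$ therefore fails with probability at most
$$2\sqrt\kappa\,C_1e^{-c_1(n_0+j-1)}/\eps_j+2\kappa\eps_j.$$
This decays exponentially in $j$. Choose $\eps$ small and then $n_0$ large, so
that its sum over $j$ is at most $1/2$. Then a trial passes all its stages with
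probability bounded below by an absolute constant.

Number the cells that begin at or after $-t$ as $1,2,\ldots$. Their lengths
and attached variables are i.i.d. Follow the trial started at the first of
them. Whenever the current trial fails a stage, switch to the trial started at
the next unused cell. Let $\Gamma$ be the number of the cell at which the
final, never failing, trial starts. The number of failed trials is geometric,
and the number of cells used by each has exponential tails. So $\Gamma$ has
exponential tails, with absolute constants.

Suppose $[-t,0]$ contains more than $\Gamma$ marked sites and $[1,t]$ contains
at least one. Then the cell of the origin is settled, and this fact and its
colors are determined by $(Y_i)_{|i|\leq t}$. Thus
$$\P(T>t)\leq\P(\Gamma\geq t/4)+
\P\bigl(\mathrm{Bin}(t+1,\tfrac12)\leq t/4\bigr)+2^{-t}\leq Ce^{-ct}.$$

Finally, apply the steps in cells $1,2,\ldots$ to the empty word. Given the
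marks, the result has law $P$. By Lemma~\ref{coalesce} it agrees with $F(Y)$
after cell $\Gamma$. Letting $t\to\infty$ identifies the law of $F(Y)$.
\end{proof}

\section{Loss of memory}\label{sec-memory}

Here we prove Proposition~\ref{memory}. We encode the process by operators,
as in \cite{devalk,hl}, but with the supremum norm in place of a Hilbert norm.
For $h\in\cB$, let
$$(A_wh)(x):=h_w(x)\,h(xw),\qquad \Pi h:=h(\emptyset)\one,$$
where the first expression is $0$ if $P(xw)=0$, and $\one$ is the constant
function. Then $A_wh_y=h_{wy}$, so $A_w$ acts on $\cB$ and $A_{ww'}=A_wA_{w'}$.
Write $\av A:=(A\one)(\emptyset)$. We have
\begin{equation}\label{rel}
\av{A_w}=P(w),\quad\av{A\Pi A'}=\av A\av{A'},\quad A_a^2=0,\quad
(A_1+\cdots+A_q)^k=\Pi,
\end{equation}
where $a$ is any color. Let $w^-$ be $w$ with its first $k$ letters deleted
(the empty word if $|w|\leq k$). By \eqref{dep}, $h_w\leq P(w^-)$, so
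\begin{equation}\label{norm}
\|A_w\|\leq P(w^-),\qquad\sum_{|w|=n}\|A_w\|\leq\kappa.
\end{equation}

Let $x,y$ be nonempty words. Suppose that the last letter of $x$ and the first
letter of $y$ are different if $q=4$, and equal if $q=3$. Then exactly two
words $v,v'\in[q]^k$ fit properly between these letters. We call the pair
$s=xvy$, $s'=xv'y$ a \df{flip}. By \eqref{rel},
\begin{equation}\label{flip}
A_s+A_{s'}=A_x\Pi A_y.
\end{equation}

\begin{lemma}\label{biased}
There are absolute constants $L,\eta>0$ such that every critical coloring has a
flip with $|s|\leq L$ and $P(s)\geq P(s')+\eta$.
\end{lemma}

\begin{proof}
The set of laws of critical colorings is weakly compact, so it suffices to
find for each of them a flip with $P(s)\neq P(s')$. If there is none, then
$P(s)=P(x)P(y)/2$ for every flip. Let $a,b,c,d$ denote distinct colors. If
$q=4$, flipping $b$ or $c$ in $xabcd$ gives $P(xa)P(cd)=P(xab)P(d)$. If $q=3$,
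flipping $bc$ or $ca$ in $xabcab$ gives $P(xa)P(ab)=P(xab)P(b)$. Every color
has positive probability, since there is no stationary $1$-dependent
$3$-coloring or finitely dependent $2$-coloring. So $X$ is a Markov chain. Its
transition matrix has zero diagonal. But its $(k+1)$th power has rank one, so
its trace is $1$, a contradiction.
\end{proof}

Let $d(A)$ be the infimum of $\|A-R\|$ over operators $R$ of rank at most one.

\begin{lemma}\label{rankone}
For each $\delta>0$ there is $n\geq1$, bounded in terms of $\delta$ alone, with
$\sum_{|w|=n}d(A_w)\leq\delta$.
\end{lemma}

\begin{proof}
Take $s,s'$ from Lemma~\ref{biased}. Divide an interval of length
$m=J(k+|s|)$ into $J$ windows of length $|s|$, each preceded by $k$ spare
sites. For $u\in[q]^m$, let $u^*$ be obtained by exchanging $s$ and $s'$ in
every window that contains one of them. Making the exchanges one at a time,
\eqref{flip} gives $A_u=\pm A_{u^*}+H_u$, where $H_u$ is a sum of at most $m$
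terms $\pm A_x\Pi A_y$ with $|x|,|y|\leq m$.

Call $u$ typical if more of its windows contain $s$ than $s'$. In that case
$u^*$ is atypical. For atypical $u$, redefine $H_u:=0$. Under $P$ the windows
are i.i.d., so \eqref{norm} and Hoeffding's inequality give
$$\sum_u\|A_u-H_u\|\leq2\sum_{u\text{ atypical}}P(u^-)
\leq2\kappa e^{-J\eta^2/2}.$$
By \eqref{norm} again, we can fix $J=J(\delta)$ so that, for every $l$,
$$\sum_{|u|=|u'|=m}\ \sum_{|w|=l}\|A_{uwu'}-H_uA_wH_{u'}\|\leq\delta/2.$$

We may ignore words with $P(w)=0$, since they have $A_w=0$. The operator
$H_uA_wH_{u'}$ is a sum of at most $m^2$ terms
$\pm P(ywx')A_x\Pi A_{y'}$. Replacing each $P(ywx')$ with $P(yw)P(wx')/P(w)$
turns it into $H_uA_w\Pi A_wH_{u'}/P(w)$, which has rank at most one. By
Pinsker's inequality the error, summed over $u,w,u'$, is at most
$q^{2m}m^2\sqrt{2I_l}$, where $I_l$ is the conditional mutual information
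$$I_l:=I\bigl(X_{1-m}\cdots X_0\,;\,X_{l+1}\cdots X_{l+m}\bigm|
X_1\cdots X_l\bigr).$$
The chain rule gives $\sum_{j\geq0}I_{jm}\leq m\log q$. So the error is at most
$\delta/2$ for some $l$ bounded in terms of $\delta$. Take $n=l+2m$.
\end{proof}

To turn this into exponential decay we use submultiplicativity of the second
exterior power. This device is used for finite-dimensional quantum
trajectories by Benoist, Fraas, Pautrat and Pellegrini
\cite[Lemma 3.6]{bfpp}.

\begin{proof}[Proof of Proposition~\ref{memory}]
Define
$$|h\wedge h'|:=\sup_{x,x'}|h(x)h'(x')-h(x')h'(x)|,\qquad
\omega(A):=\sup\frac{|Ah\wedge Ah'|}{|h\wedge h'|},$$
where the last supremum is over linearly independent $h,h'\in\cB$. Clearly
$\omega(AA')\leq\omega(A)\omega(A')$. We claim that
$\omega(A)\leq4\|A\|\,d(A)$. The ratio depends only on the plane spanned by
$h,h'$. Given $R$ of rank at most one, choose a unit vector $h$ in this plane
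with $Rh=0$, a word $x$ with $|h(x)|\geq1/2$, and a unit vector $h'$ in the
plane with $h'(x)=0$. Then $|h\wedge h'|\geq1/2$ and
$|Ah\wedge Ah'|\leq2\|A-R\|\,\|A\|$, proving the claim.

The sequence $f(n):=\sum_{|w|=n}\omega(A_w)^{1/2}$ is submultiplicative. By the
claim, \eqref{norm} and the Cauchy--Schwarz inequality,
$$f(n)^2\leq4\kappa\sum_{|w|=n}d(A_w)\leq4\kappa^2.$$
Lemma~\ref{rankone} now gives $f(n)\leq1/2$ for some $n\geq 1$ bounded by an
absolute constant. Hence $f(n)\leq C_1e^{-c_1n}$ for all $n$.

Put $\theta(w):=\omega(A_w)^{1/2}/P(w)$ when $P(w)>0$, so that
$\E\,\theta(X_1\cdots X_n)=f(n)$. If $0\leq h\leq1$ then
$|h\wedge\one|\leq1$. Evaluating at the pair $(x,\emptyset)$ gives
$$h_w(x)P(w)\,|h(xw)-h(w)|\leq|A_wh\wedge A_w\one|\leq\omega(A_w),$$
which is the required inequality.
\end{proof}

\section{Alternating words}

We turn to the lower bounds. Let $\cA$ be the linear span of the operators
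$A_w$. Define $S:=A_1+A_2$ and the power series
$$u(z):=\sum_{n\geq0}z^nS^n,\qquad g_{x,y}(z):=\av{A_xu(z)A_y},\qquad
g:=g_{\emptyset,\emptyset}.$$
Thus $g(z)=\sum_nz^n\,\P(X_1,\ldots,X_n\in\{1,2\})$. Let $\rho\in[1,\infty]$ be
its radius of convergence. The coefficients of $g_{x,y}$ lie between $0$ and
those of $g$.

Call the coloring \df{$r$-regular} if all the $g_{x,y}$ extend meromorphically
to the disc $|z|<r$, and, for each $z_0$ in the disc and each $p\geq1$, the
coefficients of $(z-z_0)^{-p}$ in their Laurent series form a matrix of finite
rank, indexed by $(x,y)$. Say that $g$ has \df{slow growth} if $\rho=\infty$
and $\log g(r)\leq e^{o(r)}$ as $r\to\infty$. This section proves two facts.

\begin{prop}\label{nopole}
If a critical coloring is $r$-regular, then $\rho\geq r$.
\end{prop}

\begin{prop}\label{unique}
If $g$ has slow growth under every relabeling of the colors of a critical
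coloring, then it is a Holroyd--Liggett coloring.
\end{prop}

The first lemma reduces both to the case $q=3$. It amounts to conditioning on
the absence of a color, an operation that links the two Holroyd--Liggett
colorings \cite[Theorem 4(v)]{hl}. We use the fact that each color has
probability $1/4$ in every stationary $1$-dependent $4$-coloring
\cite[Theorem 4]{hl}.

\begin{lemma}\label{remove}
Let $q=4$, and let $d$ be a color. For words $w$ that avoid $d$, put
$$P^d(w):=2^{|w|+1}\bigl[P(w)-2P(wd)\bigr].$$
Then $P^d$ is the law of a stationary $2$-dependent $3$-coloring.
\end{lemma}

\begin{proof}
Let $J:=1-2A_d$ and $M:=\Pi-A_d=\sum_{a\neq d}A_a$, so that
$P^d(w)=2^{|w|+1}\av{A_wJ}$. From $A_d^2=0$ and $\Pi A_d\Pi=\Pi/4$ we obtain
\begin{gather*}
2MJ\Pi=J\Pi,\qquad 2M^2=J\Pi+\Pi J,\\
2^nM^n\Pi=(1+nJ)\Pi,\qquad2^n\Pi M^n=\Pi(1+nJ).
\end{gather*}
Since $\av{A_wM^n}\geq0$ for all $n$, we have $P^d(w)\geq0$. Also
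$$0\leq4^n\av{M^nA_wM^n}\leq4^n\av{M^{2n+|w|}}=O(n),$$
so the coefficient of $n^2$ in the second expression vanishes:
$\av{JA_wJ}=0$. Therefore
$$2\av{MA_wJ}=2\av{A_wMJ}=\av{A_wJ},\qquad
2\av{A_xM^2A_yJ}=\av{A_xJ}\av{A_yJ}$$
for $w,x,y$ avoiding $d$. With $\av J=1/2$, these give consistency,
stationarity and \eqref{dep} for $P^d$.
\end{proof}

Now let $q=3$, and define
$$N:=A_1+A_2+A_3,\qquad D:=A_1-A_2,\qquad E:=2N-S,\qquad B:=DE.$$
Then $\av{NA}=\av{AN}=\av A$ for $A\in\cA$, and \eqref{rel} gives
\begin{equation}\label{anti}
SD=-DS,\qquad D^2=-S^2,\qquad SE+ES=2\Pi,\qquad E^2=2\Pi-S^2.
\end{equation}
In particular the commutator $SB-BS=-2D\Pi$ has rank one. The following series
are modeled on the determining function of a pair of operators with a
commutator of finite rank (see \cite{cp}):
$$\Delta(z,s):=1-2z\sum_{j\geq0}s^{j+1}\av{u(z)B^jD},\qquad
\widetilde\Delta(z,s):=1+2z\sum_{j\geq0}s^{j+1}\av{B^ju(z)D}.$$
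The operators $D$ and $E$ weight the colors by $(1,-1,0)$ and $(1,1,2)$. So the
brackets above have modulus at most $2^jg(|z|)$, and both series converge for
$|z|<\rho$ and $|s|<1/2$.

\begin{lemma}\label{delta}
Let $q=3$. We have $\Delta\widetilde\Delta=1$, and for $A\in\cA$,
\begin{equation}\label{move}
\sum_{j\geq0}s^j\av{u(z)B^jA}=\Delta(z,s)\sum_{j\geq0}s^j\av{B^ju(z)A}.
\end{equation}
For each $j$, the coefficient of $s^j$ in $\Delta$ is bounded on the real
interval $-\rho<z<\rho$.
\end{lemma}

\begin{proof}
As formal series, $uB=Bu-2z\,uD\Pi u$. Applying this $j$ times gives
$$\av{uB^jA}=\av{B^juA}-2z\sum_{i=0}^{j-1}\av{B^iuD}\av{uB^{j-1-i}A},$$
that is, $\widetilde\Delta\sum_js^j\av{uB^jA}=\sum_js^j\av{B^juA}$. For $A=D$
this reads $\widetilde\Delta(1-\Delta)=\widetilde\Delta-1$. The first two
assertions follow.

Next, \eqref{anti} gives $u(z)E=Eu(-z)+2z\,u(z)\Pi u(-z)$. Using $E=2N-S$ and
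$zSu(-z)=1-u(-z)$, we deduce
$$\bigl[1+2z+2z^2g(z)\bigr]\av{u(-z)A}=\av A+z\av{u(z)EA}.$$
For $0\leq z<\rho$ the last bracket is $O(g(z))$. So $z\av{u(-z)A}$ is bounded
on $[0,\rho)$ for each $A\in\cA$. Applying this to the reflected coloring shows
the same for $z\av{Au(-z)}$. Thus the coefficients of $\Delta$ are bounded on
$(-\rho,0]$. Since $u(z)D=Du(-z)$, those of $\widetilde\Delta$ are bounded on
$[0,\rho)$. Finally, each coefficient of $\Delta=1/\widetilde\Delta$ is a
polynomial in those of $\widetilde\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nopole}]
First let $q=3$, and suppose $\rho<r$. By Pringsheim's theorem $g$ has a pole
at $\rho$, and no $g_{x,y}$ has a pole of higher order there. So
$$\beta(A,A'):=\lim_{z\uparrow\rho}\frac{\av{Au(z)A'}}{g(z)}$$
is a bilinear form of finite rank on $\cA$. Put $\ell_j(A):=\beta(1,B^jA)$. The
coefficients of $\Delta$ are meromorphic and bounded as $z\uparrow\rho$, so
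they have finite limits. This has two consequences. First, $\ell_j(D)=0$ for
all $j$. Second, by \eqref{move}, each $\ell_j$ is a linear combination of the
functionals $\beta(B^i,\cdot)$, so the $\ell_j$ span a finite-dimensional
space. We show that they are linearly independent, a contradiction.

Let $\lambda:=1/\rho$. We have $\ell_0(1)=1$, and $\ell_0(SA)=\lambda\ell_0(A)$
because $zuS=u-1$. Since $BS=SB+2D\Pi$ and
$\ell_j(D\Pi A)=\ell_j(D)\av A=0$, induction gives
$\ell_j(SA)=\lambda\ell_j(A)$ for all $j$. Hence, by \eqref{anti},
\begin{align*}
\ell_{j+1}(1)&=\ell_j\bigl(D(2N-S)\bigr)=(2+\lambda)\ell_j(D)=0,\\
\ell_{j+1}(EDA)&=\ell_j\bigl(D(2\Pi-S^2)DA\bigr)=\ell_j(S^4A)=\lambda^4\ell_j(A).
\end{align*}
So $\ell_j((ED)^i)$ is $0$ for $i<j$ and $\lambda^{4j}$ for $i=j$, which proves
independence.

Now let $q=4$ and $d\in\{3,4\}$. The analogue of $g_{x,y}(z)$ for $P^d$ is
$$2^{|x|+|y|+1}\bigl[g_{x,y}(2z)-2g_{x,yd}(2z)\bigr].$$
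So $P^d$ is $(r/2)$-regular, and its analogue of $g$ converges for $|z|<r/2$.
The $n$th coefficients of these two series, for $d=3,4$, add up to
$2^{n+2}\av{S^{n+1}}$. Hence $\rho\geq r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
The Holroyd--Liggett colorings satisfy the hypothesis, since \eqref{hlrec}
gives $\av{S^n}\leq2^n/n!$. It suffices to show that at most one law does, for
each $q$.

Let $q=3$. For $|s|\leq1/4$, the function $\Delta$ has no zeros and
$|\Delta|\leq1+|z|g(|z|)$. Write $\log\Delta=\sum_{j\geq1}\lambda_j(z)s^j$. By
the Borel--Carath\'eodory inequality in $s$,
$$|\lambda_j(z)|\leq2\cdot4^j\log\bigl(1+|z|g(|z|)\bigr)\leq e^{o(|z|)}.$$
By Lemma~\ref{delta}, $\lambda_j$ is bounded on the real line. An entire
function of exponential type zero that is bounded on the real line is
constant, by the Phragm\'en--Lindel\"of principle. Since $\Delta(0,s)=1$, we
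get $\Delta\equiv1$. In other words,
\begin{equation}\label{vanish}
\av{S^iB^jD}=0,\qquad i,j\geq0.
\end{equation}

Suppose two laws satisfy the hypothesis, and first differ on words of length
$n\geq1$. Regard their difference $\delta$ as a linear functional on
homogeneous polynomials of degree $n$ in noncommuting indeterminates
$A_1,A_2,A_3$. It vanishes on products containing a factor $A_a^2$. By
minimality of $n$, it also vanishes on products that contain a factor $N^2$, or
begin or end with $N$. So inside $\delta$ we may use \eqref{anti} with $\Pi=0$,
and replace an initial or final $E$ by $-S$. These rules reduce any monomial in
$S,D,E$ to $\pm S^n$ or to some $\pm S^iB^jD$. By \eqref{vanish}, $\delta$
takes the value $0$ or $\pm\delta(S^n)$ on every such monomial. It takes the
value $0$ on the alternating monomial $DED\cdots$. Since $A_1+A_3=(D+E)/2$,
$$\bigl|\delta\bigl((A_1+A_3)^n\bigr)\bigr|\leq
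(1-2^{-n})\bigl|\delta\bigl((A_1+A_2)^n\bigr)\bigr|.$$
The same holds with colors $2$ and $3$ exchanged. So $\delta(S^n)=0$, and hence
$\delta=0$, a contradiction.

Let $q=4$. Since $P^d(w)\leq2^{|w|+1}P(w)$, each $P^d$ satisfies the
hypothesis, and so is the Holroyd--Liggett $3$-coloring. Define $n$ and
$\delta$ as before. Then $\delta(wd)=0$ whenever $w$ has length $n-1$ and
avoids $d$. Summing $\delta$ over any one letter gives $0$, by \eqref{dep} and
minimality of $n$. So each $d$ in a general $w$ may be replaced by minus the
sum of the other three colors, giving $\delta(wd)=0$ for all $w$ and $d$. This
is again a contradiction.
\end{proof}

\section{Analytic continuation}

\begin{prop}\label{continue}
Let $r\geq2$, and let $b\geq1$ be an integer. Suppose a critical coloring is a
finitary factor of an i.i.d.\ process with $\P(T>t)\leq r^{-217t}$ for all
integers $t\geq b$. Then it is $r$-regular. Moreover $g=f_1/f_2$, where
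$f_1,f_2$ are holomorphic on $|z|<r$ and bounded there by $\exp(Cr^{4b})$, with
$f_2(0)=1$ and $C$ an absolute constant.
\end{prop}

\begin{proof}
Put $\eps:=r^{-b}\leq1/2$. Let block $j$ be the interval $((j-1)b,jb]$, and let
$V_j$ be the restriction of $Y$ to it. Let $R_j$ be the least $m\geq1$ such
that the coding radius at every site of the block is at most $mb$. The event
$\{R_j=m\}$, and the colors of the block on this event, are determined by
$V_{j-m},\ldots,V_{j+m}$. If $R_j=m\geq2$, call the integer interval
$I=[j-m-1,j+m]$ the \df{shadow} of block $j$. The probability of this event is
at most
$$b\,\eps^{217(m-1)}\leq\eps^{216(m-1)}\leq\eps^{36|I|},$$
and such events for disjoint intervals $I$ are independent.

Suppose $l$ given consecutive integers are covered by shadows. A minimal
subcover splits into two families of disjoint intervals, one of which has
total length at least $l/2$. So the probability of this event is at most
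\begin{equation}\label{cover}
\eps^{9l}\prod_I\bigl(1+\eps^{18|I|}\bigr)
\leq\eps^{9l}\exp\Bigl(l\sum_{i\geq1}i\,\eps^{18i}\Bigr)\leq\eps^{8l},
\end{equation}
where $I$ ranges over intervals that meet the given integers.

Let $0\leq e<b$. The coefficient of $z^{nb+e}$ in $g_{x,y}$ is the probability
that the sites $1,\ldots,nb+e$ have colors in $\{1,2\}$, and are preceded by
$x$ and followed by $y$. Write it as $\E\prod_j\phi_j$, where $j$ ranges over
the blocks involved and $\phi_j$ indicates that block $j$ is colored as
required. Call $c\in\{0,\ldots,n\}$ \df{clean} if it lies in the shadow of none
of these blocks. We split the expectation according to the set of clean
integers.

If this set is specified and nonempty, the integrand factorizes. Consecutive
clean integers $c$ and $c+d$ contribute
$$\Phi_{c,d}:=\phi_{c+1}\cdots\phi_{c+d}\,
\one\bigl[\text{the shadows of these $d$ blocks have union }[c+1,c+d-1]\bigr].$$
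This is a function of $V_c,\ldots,V_{c+d+1}$. If $c$ is the first clean
integer, there is an initial factor $\prod_{j\leq c}\phi_j$, times the
indicator that the shadows of those blocks cover $[0,c-1]$ and avoid $c$. It
is a function of $(V_j)_{j\leq c+1}$. If $c$ is the last clean integer, there
is a final factor $\prod_{j>c}\phi_j$, times the indicator that the shadows of
those blocks cover $[c+1,n]$ and avoid $c$. It is a function of
$(V_j)_{j\geq c}$.

The factors on the two sides of a clean $c$ share only the variables
$V_c,V_{c+1}$. So on the space $L^2$ of the law of $(V_0,V_1)$ we define
$$(K_df)(V_0,V_1):=\E\bigl[\Phi_{0,d}\,f(V_d,V_{d+1})\bigm|V_0,V_1\bigr],
\qquad K(z):=\sum_{d\geq1}z^{bd}K_d.$$
Summing over $n$, $e$ and the clean set gives, for small $z$,
\begin{equation}\label{renewal}
g_{x,y}(z)=\psi_{x,y}(z)+\bigl(\xi_x(z),\,(1-K(z))^{-1}\eta_y(z)\bigr).
\end{equation}
Here $(\cdot,\cdot)$ is the bilinear $L^2$ pairing, and $\psi_{x,y}$ collects
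the terms with no clean integer. The vectors $\xi_x,\eta_y$ are the generating
functions of the conditional expectations of the initial and final factors
given the shared pair of variables. The sum over $e$ is included in $\eta_y$.

By \eqref{cover}, a factor that requires $l$ integers to be covered has $L^2$
norm at most $\eps^{4l}$. Hence $\psi_{x,y},\xi_x,\eta_y$ are holomorphic on
$|z|<r$, with norms at most $2r^b$. For $d\geq2$, the operator $K_d$ has kernel
$\E[\Phi_{0,d}\mid V_0,V_1,V_d,V_{d+1}]$, so its Hilbert--Schmidt norm is at
most $\eps^{4(d-1)}\leq\eps^{2d}$. Also $\|K_1\|\leq1$, and $K_1^2$ has a
kernel bounded by $1$. So on $|z|<r$, the operator $K^2$ has Hilbert--Schmidt
norm at most $(r^b+1)^2$, and $K^4$ has trace norm at most $16r^{4b}$.

The last term of \eqref{renewal} equals $(\xi_x,(1-K^4)^{-1}\eta_y')$, where
$\eta'_y:=(1+K+K^2+K^3)\eta_y$. By the analytic Fredholm theorem
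\cite[Theorem XIII.13]{rs}, $(1-K^4)^{-1}$ is meromorphic on the disc, and the
coefficients of its principal parts have finite rank. This proves
$r$-regularity.

Finally take $x=y=\emptyset$, and let $f_2$ be the Fredholm determinant
$\det(1-K^4)$. The formula for a rank one perturbation gives
$$f_2\,g=f_2\,\psi+\det\bigl(1-K^4+(\xi,\cdot)\,\eta'\bigr)-f_2.$$
The required bounds follow because $|\det(1+A)|$ is at most the exponential of
the trace norm of $A$.
\end{proof}

\section{Colorings with long alternations}

\begin{prop}\label{example}
There is a stationary $2$-dependent $3$-coloring with $\rho\leq3$, and a
stationary $1$-dependent $4$-coloring with $\rho\leq6$.
\end{prop}

We define the $3$-coloring by a matrix product. Its algebraic properties are
quick to check, and the work lies in proving that the resulting numbers are
nonnegative.

\subsection*{The matrices}

Let $V=V_1\oplus V_2\oplus V_3$ be a real vector space. Whenever
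$\{p,b,c\}=[3]$, the summand $V_p$ has two bases $(e^{pb}_n)_{n\geq0}$ and
$(e^{pc}_n)_{n\geq0}$, related by
$$e_n^{pc}=(-1)^{n(n+1)/2}e_n^{pb}.$$
Write $e^p$ for their common first vector, and $\mathbf e:=e^1+e^2+e^3$. For
$v\in V_p$, let $\phi_b(v)$ be the sum of its coordinates in the basis
$(e_n^{pb})$. Abbreviating $e_n=e_n^{pb}$, define operators $G_1,G_2,G_3$ on
$V$ by
\begin{align*}
G_be_{2i}=G_be_{2i+1}&=\tfrac12(e_{2i}-e_{2i+1})+e^b,&&i\geq0,\\
G_pe_{2i-1}=-G_pe_{2i}&=\tfrac12(e_{2i-1}+e_{2i}),&&i\geq1,
\end{align*}
and $G_pe_0=0$, for all $p\neq b$. The second line takes the same form in both
bases. The first line, applied with $c$ in place of $b$, becomes
$$G_ce_{2i}=-G_ce_{2i+1}=\tfrac12(e_{2i}+e_{2i+1})+(-1)^ie^c.$$
Each of the three operators has square zero. Their sum $G$ satisfies
$$Ge_0=\mathbf e,\qquad
Ge_{2i-1}=Ge_{2i}=\tfrac12(e_{2i}-e_{2i-1})+e^b+(-1)^ie^c\quad(i\geq1).$$
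Hence $G^2v=\lambda(v)\mathbf e$, where $\lambda$ is the linear functional
given on $V_p$ by
$$\lambda(v)=(\text{coefficient of }e^p\text{ in }v)+\phi_b(v)+\phi_c(v).$$
Also $G\mathbf e=3\mathbf e$, $\lambda(Gv)=3\lambda(v)$ and
$\lambda(\mathbf e)=9$. It follows that
\begin{equation}\label{defP}
P(w_1\cdots w_n):=3^{-n-2}\,\lambda(G_{w_n}\cdots G_{w_1}\mathbf e)
\end{equation}
vanishes on improper words, satisfies $P(\emptyset)=1$ and
$\sum_aP(aw)=\sum_aP(wa)=P(w)$, and obeys \eqref{dep} with $k=2$. For example
$P(121)=131/1944$, whereas \eqref{hlrec} gives $1/15$.

\subsection*{A recursion}

Fix an infinite proper word $w_1w_2\cdots$, and apply $G_{w_1},G_{w_2},\ldots$
in turn to $\mathbf e$. Let $p=w_i$ and $b=w_{i+1}$. After position $i$, the
component in $V_p$ has the form
$$\tfrac12c_0e_0+\tfrac12\sum_{n\geq1}c_n(e_{2n-1}+e_{2n}),
\qquad e_n=e_n^{pb}.$$
Attach to position $i$ the tail sums $C_n^i:=\sum_{l\geq n}c_l$ and the numbers
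$$M_i:=\tfrac12(C_0^i-C_1^i),\qquad\alpha_i:=\tfrac12(C_0^i+C_1^i),\qquad
\gamma_i:=\tfrac14(C^i_0-C^i_2).$$
The component has $e_0$-coefficient $M_i$, and $\phi_b=\alpha_i$. Put
$d_n:=(c_n+c_{n+1})/2$. After a nonempty run $bcb\cdots$ of further letters,
the component is
\begin{equation}\label{run}
\tfrac12\sum_{n\geq0}d_n(e_{2n}\mp e_{2n+1}),
\end{equation}
with the upper sign for runs of odd length. Its $e_0$-coefficient is
$\gamma_i$. The pair $(\phi_b,\phi_c)$ equals $(0,M_i)$ for odd runs and
$(\alpha_i,0)$ for even runs. So position $i$ \df{contributes}
$\alpha_i,M_i,\alpha_i,\ldots$ to $M_{i+1},M_{i+2},M_{i+3},\ldots$, until its
color recurs. Each $M_j$ is the sum of two contributions, from the latest
occurrences of the two colors other than $w_j$.

Let $j$ be the next position with color $p$. We call $i$ the \df{predecessor}
of $j$, and we call $j$ a \df{turn} if $w_{j+1}\neq w_{j-1}$. Applying $G_p$ to
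\eqref{run} gives new coefficients $(\mp d_{n-1}-d_n)/2$ for $n\geq1$. These
must be multiplied by $(-1)^n$ if $w_{j+1}=c$. Summing them, we find for
$n\geq1$ that
\begin{equation}\label{update}
4C_n^j=\begin{cases}
\pm(C^i_{n-1}-C^i_{n+1}),&j\text{ a turn};\\
-(C^i_{n-1}+2C^i_n+C^i_{n+1}),&j\text{ not a turn, odd run};\\
(-1)^n(C^i_{n-1}-2C^i_n+C^i_{n+1}),&j\text{ not a turn, even run}.
\end{cases}
\end{equation}
At a turn the sign for $n=1$ is $+$, so $C_1^j=\gamma_i$. Otherwise
$C_1^j=\gamma_i-\tau$, where $\tau$ is the last contribution made by $i$.

At the start, the two components $e^p$ with $p\neq w_1$ behave as earlier
positions with $C=(2,0,0,\ldots)$. The first position has $C=(4,0,0,\ldots)$.
We regard it as a turn whose predecessor has $C=0$.

Call position $i$ \df{tame} if $|C_n^i|\leq C_0^i/3$ for all $n\geq1$. In that
case
\begin{equation}\label{tame}
\tfrac13C_0^i\leq M_i,\alpha_i\leq\tfrac23C_0^i,\qquad
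\tfrac16C_0^i\leq\gamma_i\leq\tfrac13C_0^i.
\end{equation}

\begin{lemma}\label{alltame}
Every position of every infinite proper word is tame.
\end{lemma}

\begin{proof}
We use induction from one turn to the next. Renumber so that the current turn
is position $1$. Let $a:=\alpha_0$ and $m:=M_0$, and let $\mu,\nu$ be the
values of $C_0$ at the predecessors of positions $1,2$ respectively. The
inductive hypothesis is that
\begin{equation}\label{hyp}
\text{all positions up to $1$ are tame},\qquad\nu\leq2a,\qquad
a+m\leq2\alpha_1.
\end{equation}
It holds at the start, where $a=m=1$, $\mu=0$ and $\nu=\alpha_1=2$.

By \eqref{tame}, $m/2\leq a\leq2m$. Also $\mu+\nu\leq3m$: this holds at the
start, and at later turns $m$ is the sum of contributions from the two
predecessors. Consequently
\begin{equation}\label{convert}
\xi\mu+\eta\nu\leq3\xi m+2(\eta-\xi)a\qquad\text{for }0\leq\xi\leq\eta.
\end{equation}

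\smallskip\noindent\emph{Step 1: the solution with no further turns.}
Suppose for now that no position $j\geq2$ is a turn. Let $\gamma'$ be the value
of $\gamma$ at the predecessor of $2$, and $\tau$ its contribution to $M_1$.
Write $x_n:=C_n^1$ and $y_n:=C_n^2$. By \eqref{update} and \eqref{tame},
$y_1=\gamma'-\tau$ and
\begin{equation}\label{ranges}
\begin{gathered}
\mu/6\leq x_1\leq\mu/3,\qquad\nu/6\leq\gamma'\leq\nu/3,\qquad
\nu/3\leq\tau\leq2\nu/3,\\
|x_n|\leq\mu/6,\qquad|y_n|\leq\nu/3\qquad(n\geq2).
\end{gathered}
\end{equation}
Let $s_j:=a$ for odd $j$ and $s_j:=m$ for even $j$. Then $M_1=a+\tau$, and
$M_j=\alpha_{j-1}+s_j$ for $j\geq2$. For $j\geq3$, the second case of
\eqref{update} holds with $i=j-2$.

Define formal power series $R:=\sqrt{1+z^2}$ and $\zeta:=(1-R)/(1+R)$, so that
$$\zeta=-\tfrac14z^2(1+\zeta)^2,\qquad R=1+\tfrac12z^2(1+\zeta).$$
Let $J:=\sum_{n\geq1}\zeta^{n-1}(zx_n+z^2y_n)$. Multiplying \eqref{update} by
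$\zeta^nz^j$ and summing over $n\geq1$ and $j\geq3$ gives
$\sum_{j\geq1}(C_1^j-\zeta C_0^j)z^j=(1+\zeta)^2J$. Equivalently,
$\sum_{j\geq1}(R\alpha_j-M_j)z^j=(1+\zeta)J$. Substituting for $M_j$ and using
$(R-z)(R+z)=1$, we obtain
\begin{equation}\label{solution}
\sum_{j\geq1}\alpha_jz^j=(R+z)\frac{az+mz^2}{1-z^2}
+\tau z(R+z)+\bigl[1-\zeta+z(1+\zeta)\bigr]J.
\end{equation}
Let $\eps_j$ be the coefficient of $z^j$ in the sum of the last two terms. Let
$1+\sigma_j$ be the sum of the coefficients of $R$ in degrees less than $j$.
Then
$$\alpha_j=a+m+\sigma_js_j+\eps_j,\qquad j\geq2.$$
Here $(\sigma_2,\ldots,\sigma_8)=(0,\frac12,\frac12,\frac38,\frac38,
\frac7{16},\frac7{16})$. Moreover $\frac38\leq\sigma_j\leq\frac7{16}$ for all
$j\geq5$, since these are partial sums of an alternating series with
decreasing terms.

\smallskip\noindent\emph{Step 2: estimates.}
Put $L_j:=3s_j+2s_{j-1}$, which depends only on the parity of $j$. We claim
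that
\begin{equation}\label{sandwich}
-3C_1^j\leq L_j\leq C_0^j,\qquad j\geq3.
\end{equation}
Since $C_1^j=\alpha_j-M_j$ and $C_0^j=\alpha_j+M_j$, these two inequalities are
respectively
\begin{align}
\eps_{j-1}-\eps_j&\leq\sigma_js_j+(\tfrac23-\sigma_{j-1})s_{j-1},\label{first}\\
-\eps_{j-1}-\eps_j&\leq\sigma_js_j+\sigma_{j-1}s_{j-1}.\label{second}
\end{align}
Expanding \eqref{solution} with $\zeta=-z^2/4+z^4/8-\cdots$ gives
\begin{align*}
\eps_2&=x_1+\gamma',\\
\eps_3&=\tfrac14(x_1-x_2)+\gamma'-\tfrac12\tau,\\
\eps_4&=\tfrac14(-x_1-x_2+\gamma'-\tau-y_2),\\
\eps_5&=\tfrac1{16}(-2x_1+x_2+x_3-4\gamma'+2\tau-4y_2),\\
\eps_6&=\tfrac1{16}(2x_1+3x_2+x_3-2\gamma'+2\tau+y_2+y_3).
\end{align*}
Collecting terms and then using \eqref{ranges}, we get the following table.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{\eqref{first}}&\multicolumn{2}{c}{\eqref{second}}\\
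j&\text{left side at most}&\text{right side}&
\text{left side at most}&\text{right side}\\\hline
3&\frac7{24}\mu+\frac13\nu&\frac12a+\frac23m&0&\frac12a\\
4&\frac16\mu+\frac14\nu&\frac16a+\frac12m&
\frac1{12}\mu+\frac38\nu&\frac12a+\frac12m\\
5&\frac1{24}\mu+\frac1{24}\nu&\frac38a+\frac16m&
\frac16\mu+\frac14\nu&\frac38a+\frac12m\\
6&\frac18\nu&\frac7{24}a+\frac38m&
\frac1{16}\mu+\frac18\nu&\frac38a+\frac38m
\end{array}$$
All eight comparisons follow from \eqref{convert} and $m/2\leq a\leq2m$.

For larger $j$, write $\zeta^n=\sum_lt_{n,l}(-z^2)^l$. Then $t_{n,l}\geq0$,
$t_{0,l}=0$ for $l\geq1$, and
$t_{n,l+1}=\frac14(t_{n-1,l}+2t_{n,l}+t_{n+1,l})$ for $n\geq1$. For $l\geq1$
define
$$v_l:=\sum_{n\geq0}|t_{n,l}-t_{n+1,l}|,\qquad
u_l:=\sum_{n\geq0}(t_{n,l}+t_{n+1,l}).$$
Both are nonincreasing in $l$, since the odd extension of $t_{\cdot,l}$ to $\Z$
evolves by averaging. Also $t_{1,l}\leq v_l/2$. The nonzero values of $t_{n,2}$
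and $t_{n,3}$ are $(2,1)/16$ and $(5,4,1)/64$. So
$(u_2,v_2)=(\frac38,\frac14)$ and $(u_3,v_3)=(\frac5{16},\frac5{32})$.

In \eqref{solution}, write $x_1$ as $\mu/6$ plus a number of modulus at most
$\mu/6$, and $y_1$ as $-\tau/2$ plus a number of modulus at most $\nu/6$. The
explicit multiples of $\tau$ combine to $\tau z+\frac12\tau z^2(1+\zeta)$. By
\eqref{ranges}, for $l\geq2$,
$$|\eps_{2l+1}|\leq\tfrac14v_l\,\mu+\tfrac13u_{l-1}\,\nu,\qquad
|\eps_{2l+2}|\leq\bigl(\tfrac16u_l+\tfrac1{12}v_l\bigr)\mu+\tfrac12v_l\,\nu.$$
With \eqref{convert}, this gives
$$|\eps_{j-1}|+|\eps_j|\leq\begin{cases}
\frac18\mu+\frac14\nu\leq\frac14a+\frac38m,&j=7,8;\\[3pt]
\frac5{48}\mu+\frac3{16}\nu\leq\frac16a+\frac5{16}m,&j\geq9.
\end{cases}$$
The right side of \eqref{first} is $\frac7{16}a+\frac7{24}m$ for $j=7$, is
$\frac{11}{48}a+\frac7{16}m$ for $j=8$, and is at least
$\frac38s_j+\frac{11}{48}s_{j-1}$ for $j\geq9$. In each case it exceeds the
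above bound, because $m/2\leq a\leq2m$. The right side of \eqref{second} is
larger still. This proves \eqref{sandwich}.

\smallskip\noindent\emph{Step 3: tameness before the next turn.}
We have $3\sup_{n\geq1}|x_n|\leq\mu\leq3m\leq L_1$. Also $y_1\leq0$, and
$$3\sup_{n\geq1}|y_n|\leq\tfrac32\nu\leq2a+\tfrac32m\leq\min\{L_2,C_0^2\},$$
since $C_0^2=2(a+m)+2x_1+\gamma'+\tau$. So position $2$ is tame. For $j\geq3$
and $n\geq2$, \eqref{update} gives $|C_n^j|\leq\sup_{l\geq1}|C_l^{j-2}|$. If
$j-2$ is tame then $C_1^j=\gamma_{j-2}-\alpha_{j-2}\leq0$. By \eqref{sandwich}
and induction, $3\sup_{n\geq1}|C_n^j|\leq L_j\leq C_0^j$ for all $j\geq3$. Thus
every $j\geq2$ is tame, and
\begin{equation}\label{after}
0\leq M_j-\alpha_j\leq a+m\leq M_j,\qquad j\geq2.
\end{equation}

\smallskip\noindent\emph{Step 4: the next turn.}
Now suppose the next turn is at $j\geq2$. The data at positions before $j$, and
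$M_j$ itself, are as in Steps 1--3. Let $\gamma$ be the value attached to the
predecessor of $j$. By \eqref{update} and \eqref{tame}, $C_1^j=\gamma$,
$|C_n^j|\leq\gamma$ for $n\geq2$, and $C_0^j=2M_j+\gamma$. The predecessor of
$j+1$ is position $0$. So the three parts of \eqref{hyp} at the new turn reduce
to
$$\gamma\leq M_j,\qquad a+m\leq2\alpha_{j-1},\qquad
M_{j-1}+\alpha_{j-1}\leq2(M_j+\gamma).$$
For $j=2$ they follow, in order, from $\gamma'\leq\nu/3\leq m\leq M_2$, from
\eqref{hyp}, and from $M_1\leq\alpha_1\leq M_2$. For $j\geq3$, put
$d:=M_{j-1}-\alpha_{j-1}$; the third inequality then says
$d\leq2s_j+2\gamma$. By \eqref{tame} and \eqref{after},
\begin{gather*}
\gamma\leq\alpha_{j-2}=M_j+d-a-m\leq M_j,\qquad
a+m\leq M_{j-1}\leq2\alpha_{j-1},\\
d\leq\tfrac12M_{j-1}=\tfrac12(\alpha_{j-2}+s_{j-1})\leq2\gamma+s_j.
\end{gather*}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{example}]
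Let $w$ be a proper word of length $n$. In \eqref{defP}, each of the three
components contributes three terms to $\lambda$. Each term is $0$ or one of the
numbers $M_i,\alpha_i,\gamma_i$, for some infinite proper extension of $w$. (For
the component of the last letter, use both choices of $w_{n+1}$.) By
Lemma~\ref{alltame} and \eqref{tame}, $P(w)\geq0$. So $P$ is the law of a
stationary $2$-dependent $3$-coloring $X$. If $w$ avoids color $3$, then the
component in $V_3$ contributes at least $1$, so $P(w)\geq3^{-n-2}$. Hence
$\rho\leq3$.

To obtain a $4$-coloring, identify $[3]$ with the nonzero elements of the group
$(\Z/2\Z)^2$. Given $X$, choose each $\xi_i$ independently and uniformly from
the two nonzero elements other than $X_i$. Let $X'_0$ be an independent uniform
element of the group, and define $X'$ by $X'_i-X'_{i-1}=\xi_i$. This is a
stationary $4$-coloring.

Given $X$, the increment $\xi_i$ is uniform on a coset of $\{0,X_i\}$. Since
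$X_0\neq X_1$, the sum $\xi_0+\xi_1$ is conditionally uniform on the group.
Hence $X'_{-1}$ and $X'_1$ are independent and uniform, given $X$ and
$(\xi_i)_{i\neq0,1}$. The sequences $(\xi_i)_{i\leq-1}$ and $(\xi_i)_{i\geq2}$
are independent because $X$ is $2$-dependent. So $X'$ is $1$-dependent.
Finally, let $H$ be the subgroup generated by the element identified with color
$3$. Then
$$\P(X'_0,\ldots,X'_n\in H)=2^{-n-1}\,\P(X_1,\ldots,X_n\neq3).$$
Naming the elements of $H$ as colors $1$ and $2$ of $X'$ gives $\rho\leq6$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is Proposition~\ref{finitary}. For (ii), take either coloring from
Proposition~\ref{example}. If it were a finitary factor with
$\P(T>t)\leq7^{-217t}$ for all large $t$, then it would be $7$-regular by
Proposition~\ref{continue}. Proposition~\ref{nopole} would give $\rho\geq7$,
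whereas $\rho\leq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Suppose that a critical coloring is a finitary factor with
$\P(T>t)\leq t^{-434t}$ for all large $t$. For every large $r$,
Proposition~\ref{continue} applies with $b=\lceil\sqrt r\,\rceil$. By
Proposition~\ref{nopole}, $g$ is entire.

Write $g=f_1/f_2$ as in Proposition~\ref{continue}. Since $f_2(0)=1$, Jensen's
formula shows that $\log|f_2|$ has nonnegative mean on the circle $|z|=3r/4$.
So the mean of $\log^+|g|$ on that circle is at most $2Cr^{4b}$. As
$\log^+|g|$ is subharmonic,
$$\log g(r/2)\leq10\,Cr^{4b}=e^{O(\sqrt r\log r)}.$$
Thus $g$ has slow growth. The same argument applies after any relabeling of the
colors, so by Proposition~\ref{unique} the coloring is a Holroyd--Liggett
coloring.
\end{proof}

\end{document}
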